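\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title{The threshold for permutations destroying almost arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11B25}
\keywords{Permutation, arithmetic progression, finite cyclic group, Roth's theorem}

\begin{abstract}
A permutation $\pi$ of $\Z_n$ destroys $(s,t)$-almost arithmetic progressions if no non-constant triple has both $x+z-2y \in [-s,s]$ and $\pi(x)+\pi(z)-2\pi(y) \in [-t,t]$ modulo $n$. Hegarty and Martinsson proved that such permutations exist for all $n \geq n_0(s,t)$, with a bound at least exponential in $\max(s,t)^2$. We show that $n_0(s,t) = ((s+1)(t+1))^{1+o(1)}$. More precisely, we determine $n_0(s,t)$ in terms of Roth's function $r_3$, up to a constant factor when $s$ and $t$ are polynomially related, and up to a factor $(\log (s+t))^{1+o(1)}$ in general. The proof works for every convex linear equation, which gives a negative answer to a question of the same authors.
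\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

We are concerned with permutations of $\Z_n$ under which nothing close to a three-term arithmetic progression (AP) is sent close to an AP. The following definition is due to Hegarty and Martinsson \cite{HM}, except that we allow maps which are not bijective.

\begin{definition}\label{def:destroy}
Let $s,t \in \mathbb{N}_0$. A map $f: \Z_n \to \Z_n$ \emph{destroys $(s,t)$-almost APs} if no $x,y,z \in \Z_n$ have all three of these properties:
\par (i) they are not all equal,
\par (ii) $x+z-2y$ is congruent modulo $n$ to an integer in $[-s,s]$,
\par (iii) $f(x)+f(z)-2f(y)$ is congruent modulo $n$ to an integer in $[-t,t]$.
\\
We write $n_0(s,t)$ for the least positive integer such that $\Z_n$ has a permutation of this kind for every $n \geq n_0(s,t)$.
\end{definition}

The case $s=t=0$ goes back to Hegarty \cite{H}, who conjectured that the only exceptional moduli are $2,3,5$ and $7$. The main theorem of \cite{HM} has two parts: $n_0(0,0)$ is at most a number of size about $1.4 \times 10^{14}$, and $n_0(s,t)$ is always finite. The first part has since been made exact. Elkies and Swaminathan \cite{ES} settled the conjecture for primes and Sawhney and Stoner \cite{SS} settled it in full, so $n_0(0,0)=8$. We know of no progress on the second part. Its proof multiplies together pairwise coprime moduli, the number of which has order $\max(s,t)^2$, so the resulting bound is at least exponential in $\max(s,t)^2$.

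Here we locate the threshold. Passing to the inverse permutation interchanges $s$ and $t$, so we assume throughout that $s \leq t$, and we put
\[
S := s+1, \qquad T := t+1 .
\]
Let $r_3(N)$ be the largest size of an AP-free set inside an interval of $N$ integers, and define
\begin{equation}\label{eq:defs}
\nu(n) := \min\{N : r_3(N) \geq n\}, \qquad \Phi(n) := \frac{n^2}{\nu(n)}, \qquad n_*(Q) := \min\{n : \Phi(n) \geq Q\}.
\end{equation}
Behrend's construction \cite{B} shows that $\nu(n)=n^{1+o(1)}$. Our main result is

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $0 \leq s \leq t$ and $n \geq 3$.
\\
(i) If $\Z_n$ has a permutation destroying $(s,t)$-almost APs, then $ST \leq 32\, \Phi(n)$.
\\
(ii) Conversely, $\Z_n$ has such a permutation whenever
\begin{equation}\label{eq:suff}
ST \leq c\, \frac{\Phi(n)}{\nu(R)}, \qquad \text{where } R := \left\lceil \frac{\log n}{\log 2S} \right\rceil .
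\end{equation}
(iii) With $\rho := \lceil \log 2T / \log 2S \rceil$, we have
\[
c\, n_*(ST) \;\leq\; n_0(s,t) \;\leq\; \rho \exp\big(C\sqrt{\log 2\rho}\,\big)\, n_*(ST).
\]
\end{theorem}

In particular $n_0(s,s) \asymp n_*((s+1)^2)$, and more generally $n_0(s,t) \asymp_A n_*(ST)$ whenever $S \leq T \leq S^A$. Even for $s=0$, the two bounds in (iii) differ by a factor of only $(\log t)^{1+o(1)}$. Estimates for $r_3$ therefore carry over with the same exponents.

\begin{corollary}\label{cor:explicit}
Let $\beta,\gamma,\kappa>0$ be such that, for large $N$,
\[
N\, 2^{-(\kappa+o(1))\sqrt{\log_2 N}} \leq r_3(N) \leq N \exp\big(-\gamma(\log N)^{\beta}\big).
\]
Then, uniformly as $Q := (s+1)(t+1) \to \infty$,
\[
c\, Q \exp\big(\gamma(\log Q)^{\beta}\big) \leq n_0(s,t) \leq Q\, 2^{(\kappa+o(1))\sqrt{\log_2 Q}} .
\]
\end{corollary}

The hypothesis holds with $\kappa = 2\sqrt{\log_2(24/7)}$ by \cite{EHPS}, and with $\beta=1/9$ and some $\gamma>0$ by the refinement \cite{BS} of the Kelley--Meka theorem \cite{KM}. The more recent improvements in \cite{ER} and \cite{Ra} can be used in the same way. Thus $n_0(s,t)=Q^{1+o(1)}$, although $n_0(s,t)/Q \to \infty$.

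Part (i) of Theorem \ref{thm:main} is easy: the graph of the permutation, seen at resolution $S \times T$, is an AP-free set of $n$ points in a grid with $O(n^2/ST)$ cells. The point of (ii) is that this is essentially the only obstruction. We must turn an arbitrary AP-free set, about whose distribution nothing is known, into one that is spread evenly over both the columns and the rows of a grid. The columns are filled by stacking $O(R)$ random affine copies of the set, a variant of the familiar covering by random translates (see \cite{CFL}). The rows are then evened out by two random shears, and the permutation is obtained by sorting. As in \cite{HM}, we cut $\Z_n$ into blocks and let an auxiliary structure of bounded size deal with triples that meet different blocks. No computer search is needed. The proof is in Section \ref{sect:pfmain}.

The treatment of the rows costs only a constant factor for all $s \leq t$. This yields our second result, proved in Section \ref{sect:pfmaps}: in the whole range of parameters, bijectivity comes almost for free.

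\begin{theorem}\label{thm:maps}
There is an absolute constant $K \in \mathbb{N}$ with the following property. If $s \leq t$, $n \geq 3$ and some map $\Z_n \to \Z_n$ destroys $(KS,KT)$-almost APs, then some permutation of $\Z_n$ destroys $(s,t)$-almost APs.
\end{theorem}

Both proofs apply to any \emph{convex} equation
\begin{equation}\label{eq:convex}
a_1x_1+\dots+a_kx_k = a x_0, \qquad k \geq 2, \quad a_1,\dots,a_k \in \mathbb{N}, \quad a = a_1+\dots+a_k .
\end{equation}
For such an equation, use the form $a_1x_1+\dots+a_kx_k-ax_0$ in place of $x+z-2y$ in Definition \ref{def:destroy}, and use sets with only constant solutions in place of AP-free sets in (\ref{eq:defs}).

\begin{theorem}\label{thm:convex}
Theorems \ref{thm:main} and \ref{thm:maps} hold for every convex equation, with $n \geq 3$ replaced by $n>a$, with $32$ replaced by $4a^3$, and with $c,C,K$ depending on the equation. In particular, for all large $n$ some permutation of $\Z_n$ destroys every non-constant solution of (\ref{eq:convex}).
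\end{theorem}

This answers Question 4.2 of \cite{HM}, as we explain in Section \ref{sect:final}. There we also discuss the factor $\nu(R)$, which we have not been able to remove.

\section{Proof of Theorem \ref{thm:main}}\label{sect:pfmain}

In this section and the next we work with a fixed equation (\ref{eq:convex}), so that Theorem \ref{thm:convex} is proved at the same time. We keep the term ``almost AP'', and a reader interested only in APs may take $k=a=2$. Constants depend only on the equation, and $C$ may change from line to line.

Write $[N] := \{0,1,\dots,N-1\}$ and identify $\Z_n$ with $[n]$. For a tuple $(x_0,\dots,x_k)$ put
\[
\Delta x := a_1x_1+\dots+a_kx_k-ax_0 .
\]
When the tuple is understood and $f$ is a function, $\Delta f$ denotes the same expression in $f(x_0),\dots,f(x_k)$. A subset of an abelian group is \emph{free} if the only tuples in it with $\Delta x=0$ are constant. For example, $\{0,1\} \subset \Z$ is free. We shall often use the following fact: if real numbers $x_0,\dots,x_k$ lie in an interval of length $L$, then $|\Delta x| \leq aL$, and the inequality is strict if the interval is half-open. The \emph{columns} of a set $B \subseteq [Z]\times[H]$ are its intersections with the sets $\{z\}\times[H]$, $z \in [Z]$.

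\begin{lemma}\label{lem:free}
(i) If $B \subseteq [Z]\times[H]$ is free, then $\nu(|B|) \leq aZH$. In particular $\nu(mn) \leq a\,\nu(m)\nu(n)$.
\\
(ii) If $B_1,\dots,B_R \subseteq [Z]\times[H]$ are free, then there is a free subset of $[Z]\times[a\nu(R)H]$ in which each column has as many points as the corresponding columns of $B_1,\dots,B_R$ together.
\\
(iii) $n \leq \nu(n) \leq n\exp(C\sqrt{\log 2n})$.
\end{lemma}

\begin{proof}
(i) The map $(z,h) \mapsto z+aZh$ sends $B$ injectively into $[aZH]$. Since $|\Delta z|<aZ$, the equation $\Delta z+aZ\Delta h=0$ forces $\Delta z=\Delta h=0$, so the image is free. For the second assertion, note that a product of free sets is free.

(ii) Take a free set $\{b_1,\dots,b_R\} \subseteq [\nu(R)]$ and the union of the disjoint sets $B_j+(0,aHb_j)$. As in (i), a solution in the union has $\Delta b=0$. Hence it lies in just one of these sets, and is constant.

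(iii) The lower bound is trivial and the upper bound is Behrend's argument \cite{B}; see also \cite{Ru}. Some sphere centred at the origin contains at least $d^{m-2}/m$ points of $[d]^m$, and these form a free set by strict convexity. Reading them as integers in base $ad$ gives a free subset of $[(ad)^m]$ of the same size. Now take $m=\lceil\sqrt{\log n}\,\rceil+3$ and $d=\lceil (mn)^{1/(m-2)}\rceil$.
\end{proof}

By (i), (iii) and the monotonicity of $\nu$, for real $\theta \geq 1$ we have
\begin{equation}\label{eq:growth}
\nu(n) \leq \theta \exp\big(C\sqrt{\log 2\theta}\,\big)\, \nu(m) \quad \text{whenever } n \leq \theta m .
\end{equation}
Consequently,
\begin{equation}\label{eq:phigrowth}
\Phi(n) \geq \theta \exp\big(-C\sqrt{\log 2\theta}\,\big)\, \Phi(m) \quad \text{whenever } \theta = n/m \geq 1 .
\end{equation}

The next lemma contains part (i) of the theorem.

\begin{lemma}\label{lem:cells}
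Let $n>a$ and $s \leq t$, and let $f:\Z_n \to \Z_n$ be any map destroying $(s,t)$-almost APs. Put $\sigma=\lfloor s/a\rfloor+1$ and $\tau=\lfloor t/a\rfloor+1$. Then $\sigma \leq \tau \leq n$, and
\[
x \mapsto \big(\lfloor x/\sigma\rfloor, \lfloor f(x)/\tau\rfloor\big)
\]
is an injection of $[n]$ onto a free subset of $[\lceil n/\sigma\rceil]\times[\lceil n/\tau\rceil]$. Moreover, $ST \leq 4a^3\Phi(n)$.
\end{lemma}

\begin{proof}
The tuple $(0,a_2,-a_1,0,\dots,0)$ is a non-constant solution in $\Z_n$, so $t<n$ and hence $\tau \leq n$. Suppose that the images of $x_0,\dots,x_k$ form a solution. Then $|\Delta x| \leq a(\sigma-1) \leq s$ and $|\Delta f| \leq a(\tau-1) \leq t$, so the $x_j$ are all equal. This proves freeness and, applied to tuples $(x,x',\dots,x')$, injectivity. Finally $\lceil n/\sigma\rceil \leq 2an/S$ and $\lceil n/\tau\rceil \leq 2an/T$, so Lemma \ref{lem:free}(i) gives $\nu(n) \leq 4a^3n^2/ST$.
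\end{proof}

For part (ii) we first find a free set with no deficient column.

\begin{lemma}\label{lem:columns}
Let $Z \geq 2$ and $D \geq 1$ be integers and put $r=\lceil \log Z/\log 2D\rceil$. For some $H \leq C\nu(r)\nu(ZD)/Z$ there is a free subset of $[Z]\times[H]$ with at least $D$ points in every column.
\end{lemma}

\begin{proof}
Let $A \subseteq [\nu(8ZD)]$ be a free set of size $8ZD$, and let $p$ be a prime with $a\nu(8ZD)<p \leq 2a\nu(8ZD)$. Then $A$ is also free in $\Z_p$. Put $H_0=\lfloor p/Z\rfloor \geq p/(2Z)$. Choose $\alpha \in \Z_p$ and $\alpha' \in \Z_p^{\times}$ uniformly and independently, and set
\[
B' := \{(z,h) \in [Z]\times[H_0] : \alpha+\alpha'(zH_0+h) \in A \}.
\]
This is the preimage of $A$ under an injective affine map, so it is free.

Let $X$ be the number of points of $B'$ in a given column. Then $\mathbb{E}X=8ZDH_0/p \geq 4D$. Two distinct points are mapped to a uniformly random pair of distinct residues, so the events that they belong to $B'$ are negatively correlated, and $\operatorname{Var} X \leq \mathbb{E}X$. By Chebyshev's inequality,
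\[
\mathbb{P}(X<D) \leq \frac{16}{9\,\mathbb{E}X}<\frac{1}{2D}.
\]
Take $r$ independent copies of $B'$. The probability that some column has fewer than $D$ points in all of them is less than $Z(2D)^{-r} \leq 1$. Fix an outcome with no such column and apply Lemma \ref{lem:free}(ii). The height is $H=a\nu(r)H_0$, which obeys the stated bound by (\ref{eq:growth}).
\end{proof}

We also need some control of carries. Call an integer \emph{small modulo $M$} if it is congruent modulo $M$ to an integer in $[-a,a]$. Define the \emph{$M$-type} of $u \in [M]$ to be the pair
\[
\big(u \bmod (a+1), \ \lfloor 2au/M\rfloor\big).
\]
There are at most $2a(a+1)$ types.

\begin{lemma}\label{lem:carries}
(i) If $x_0,\dots,x_k \in [n]$ and $\Delta x$ is congruent modulo $n$ to an integer of absolute value at most $n/M$, then $\Delta\lfloor Mx/n\rfloor$ is small modulo $M$.
\\
(ii) If $u_0,\dots,u_k \in [M]$ have the same $M$-type and $\Delta u$ is small modulo $M$, then $\Delta u=0$.
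\end{lemma}

\begin{proof}
(i) Write $\Delta x=\ell n+\eta$ with $|\eta| \leq n/M$. With braces denoting fractional parts, the integer $\Delta\lfloor Mx/n\rfloor-\ell M$ equals $M\eta/n-\Delta\{Mx/n\}$, which is less than $1+a$ in absolute value.

(ii) The $u_j$ lie in a half-open interval of length $M/(2a)$. If $M \leq 2a$, they are equal. Otherwise $|\Delta u|<M/2$ and $a<M/2$, so smallness means that $|\Delta u| \leq a$. But $\Delta u$ is divisible by $a+1$.
\end{proof}

We come to the main construction, which converts a free set with full columns into a permutation.

\begin{proposition}\label{prop:transfer}
There are constants $c_1>0$ and $N_1$ with the following property. Let $N \geq N_1$ be a prime and let $V,H$ be positive integers such that
\begin{equation}\label{eq:hyp}
V \leq S \leq \min(T,N), \qquad NS \leq n, \qquad H \leq N^{1/7}, \qquad TVH \leq c_1 n .
\end{equation}
Suppose that some free set $B \subseteq [NV]\times[H]$ has at least $D:=\lceil n/(NV)\rceil$ points in every column. Then $\Z_n$ has a permutation destroying $(s,t)$-almost APs.
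\end{proposition}

\begin{proof}
Put
\[
m:=(2a+1)^2, \quad \Lambda:=4a^2(a+1)^2, \quad q:=a\nu(\Lambda), \quad \delta:=\frac{1}{4aqH}, \quad G:=\frac{8a}{\delta}, \quad L:=\frac{n}{mV}.
\]
Here $m,\Lambda,q$ are constants and $G$ is an integer of size $O(N^{1/7})$. Since $NV \leq n$, we have $D \leq 2n/(NV)$, that is,
\begin{equation}\label{eq:L}
L \geq \frac{ND}{2m}.
\end{equation}
The proof has four steps.

\head{Step 1: Coordinates.} For $x \in [n]$ define
\[
i(x):=\lfloor Nx/n\rfloor \in [N], \qquad v(x):=x \bmod V \in [V], \qquad d(x):=\lfloor mx/n\rfloor \in [m].
\]
A fibre of $i$ consists of at most $\lceil n/N\rceil$ consecutive integers, so a fibre of $(i,v)$ has at most $D$ elements. We can therefore choose $h(x) \in [H]$ so that
\begin{equation}\label{eq:inject}
x \mapsto \big(Vi(x)+v(x), \, h(x)\big) \quad \text{is an injection of $[n]$ into $B$.}
\end{equation}
The \emph{label} of $x$ is the pair consisting of the $N$-type of $i(x)$ and the $V$-type of $v(x)$. There are at most $\Lambda$ labels. Assign to them distinct elements of a free subset of $[\nu(\Lambda)]$, and let $b(x)$ be the element assigned to the label of $x$. For $\lambda,\mu \in [N]$ define the fractional part
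\begin{equation}\label{eq:y}
y_{\lambda,\mu}(x):=\left\{ \frac{b(x)}{q}+\delta h(x)+\frac{\lambda i(x)+\mu}{N} \right\} \in [0,1).
\end{equation}
Finally, divide $[n]$ into the $mV$ \emph{blocks} $X_{v,d}:=\{x : v(x)=v, \ d(x)=d\}$. Each block is the part of a residue class modulo $V$ lying in a half-open interval of length $n/m$, so its size is within $1$ of $L$.

\head{Step 2: Choosing two shears.} Call $(\lambda,\mu)$ \emph{good for $v$} if
\begin{equation}\label{eq:good}
\Big|\, \#\{x \in X_{v,d} : y_{\lambda,\mu}(x)<u\}-u|X_{v,d}| \,\Big| \leq \frac{L}{G}
\end{equation}
for all $d \in [m]$ and all $u \in \{0,1/G,2/G,\dots,1\}$. We claim that there are pairs $(\lambda_0,\mu_0)$ and $(\lambda_1,\mu_1)$, with $0 \leq \lambda_0,\lambda_1 \leq N/(4aq)$, such that for every $v \in [V]$ at least one of them is good for $v$.

First let $(\lambda,\mu)$ be uniform on $[N]^2$, and fix $v,d,u$. Since $N$ is prime, the residues $\lambda i+\mu \bmod N$, $i \in [N]$, are uniform and pairwise independent. Split the count in (\ref{eq:good}) according to the value of $i(x)$. This writes it as a sum of $N$ pairwise independent variables with values in $[0,D]$, so its variance is at most $ND^2$. Each $x$ is counted with probability within $1/N$ of $u$, so its mean is within $|X_{v,d}|/N \leq D$ of $u|X_{v,d}|$. For $N_1$ large, (\ref{eq:L}) gives $D \leq L/(2G)$. Thus (\ref{eq:good}) fails with probability at most
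\[
\frac{ND^2}{(L/2G)^2} \leq \frac{16m^2G^2}{N}.
\]
Summing over $d$ and $u \neq 0$, the pair fails to be good for $v$ with probability at most $16m^3G^3/N=O(N^{-4/7})$. Conditioning on $\lambda \leq N/(4aq)$ multiplies this bound by at most $4aq$.

Now choose two pairs independently from the conditioned distribution. Since $V \leq N$, the probability that both fail for some $v$ is $O(N \cdot N^{-8/7})$, which is less than $1$ for $N_1$ large. This proves the claim.

\head{Step 3: The permutation.} For each $v \in [V]$ choose $j_v \in \{0,1\}$ so that $(\lambda_{j_v},\mu_{j_v})$ is good for $v$. For $x \in [n]$ put $j(x):=j_{v(x)}$ and
\begin{align*}
y(x) &:= y_{\lambda_{j(x)},\,\mu_{j(x)}}(x) \in [0,1), \\
d'(x) &:= \big(d(x)+(2a+1)j(x)\big) \bmod m \in [m], \\
w(x) &:= m\,v(x)+d'(x) \in [mV].
\end{align*}
The fibres of $w$ are exactly the blocks. List the elements of $[n]$ in increasing order of $w(x)+y(x)$, breaking ties arbitrarily, and let $\pi(x)$ be the number of elements preceding $x$. Then $\pi$ is a permutation of $[n]$, and we claim that
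\begin{equation}\label{eq:rank}
\big|\pi(x)-L\,(w(x)+y(x))\big| \leq mV+\frac{2L}{G}.
\end{equation}
Indeed, the number of elements in earlier blocks is within $mV-1$ of $Lw(x)$. Let $u$ be the multiple of $1/G$ with $u \leq y(x)<u+1/G$. The number of predecessors of $x$ in its own block lies between the counts in (\ref{eq:good}) for $u$ and for $u+1/G$, and so is within $1+2L/G$ of $Ly(x)$. Adding the two estimates gives (\ref{eq:rank}).

\head{Step 4: Verification.} Let $x_0,\dots,x_k \in [n]$ be such that $\Delta x$ and $\Delta\pi$ are congruent modulo $n$ to integers in $[-s,s]$ and $[-t,t]$ respectively. We must show that the tuple is constant. Since $s \leq n/N \leq n/m$, Lemma \ref{lem:carries}(i) tells us that
\begin{equation}\label{eq:small}
\Delta i \text{ is small modulo } N, \qquad \Delta d \text{ is small modulo } m .
\end{equation}
As $n=mVL$, it follows from (\ref{eq:rank}) that for some integer $\ell$,
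\begin{equation}\label{eq:key}
|\Delta w+\Delta y-\ell mV| \leq \frac{t+2amV}{L}+\frac{4a}{G} \leq \frac{(1+2am)mc_1}{H}+\frac{\delta}{2}<\delta .
\end{equation}
Here we used $V \leq T$ and $TVH \leq c_1n$, and took $c_1$ small enough. Since $|\Delta y|<a$, the integer $\Delta w-\ell mV$ lies in $[-a,a]$. We draw two conclusions from this.

First, $\Delta w=m\Delta v+\Delta d'$ and $|\Delta d'| \leq a(m-1)$. Hence $m|\Delta v-\ell V| \leq am$, so
\begin{equation}\label{eq:vsmall}
\Delta v \text{ is small modulo } V .
\end{equation}
Secondly, $\Delta w \equiv \Delta d+(2a+1)\Delta j \pmod m$. By (\ref{eq:small}), $(2a+1)\Delta j$ is therefore congruent modulo $(2a+1)^2$ to an integer in $[-2a,2a]$. That integer is divisible by $2a+1$, so it is zero, and $2a+1$ divides $\Delta j$. Since $|\Delta j| \leq a$, we get $\Delta j=0$. As $\{0,1\}$ is free, the same pair $(\lambda,\mu)$ is used to define all of $y(x_0),\dots,y(x_k)$.

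Let $\|\cdot\|$ denote the distance to the nearest integer. By (\ref{eq:key}) we have $\|\Delta y\|<\delta$, and so by (\ref{eq:y}),
\begin{equation}\label{eq:frac}
\left\| \frac{\Delta b}{q}+\delta\,\Delta h+\frac{\lambda\,\Delta i}{N} \right\|<\delta \leq \frac{1}{4q}.
\end{equation}
Now $|\delta\,\Delta h|<\delta aH=1/(4q)$. Also $\|\lambda\,\Delta i/N\| \leq 1/(4q)$, by (\ref{eq:small}) and the bound on $\lambda$. Hence $\|\Delta b/q\|<1/q$, so $q$ divides $\Delta b$. But $|\Delta b|<a\nu(\Lambda)=q$, and thus $\Delta b=0$. The values of $b$ lie in a free set, so $x_0,\dots,x_k$ all have the same label.

By Lemma \ref{lem:carries}(ii), (\ref{eq:small}) and (\ref{eq:vsmall}), we now have $\Delta i=\Delta v=0$. Then (\ref{eq:frac}) reads $\|\delta\,\Delta h\|<\delta$, and since $|\delta\,\Delta h|<1/2$ this gives $\Delta h=0$. The images of $x_0,\dots,x_k$ under (\ref{eq:inject}) thus form a solution in the free set $B$, and so $x_0=\dots=x_k$.
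\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Assume (\ref{eq:suff}) with $c \leq 1/4$ sufficiently small. Since $\Phi(n) \leq n$, we have $S^2 \leq ST \leq cn$; in particular $n \geq 1/c$ is as large as we please. By Bertrand's postulate there is a prime $N$ with $n/(2S)<N \leq n/S$, and then $N \geq \sqrt n \geq S$. Put
\[
V:=\lceil S^{9/10}\rceil \leq S, \qquad Z:=NV \leq n, \qquad D:=\lceil n/Z\rceil .
\]
Then $ZD \leq 2n$ and $\frac12 S^{1/10} \leq D \leq 3S^{1/10}$. In particular $(2D)^{11} \geq 2S$, so $\lceil \log Z/\log 2D\rceil \leq 11R$. By Lemma \ref{lem:columns} and (\ref{eq:growth}), there is a free subset of $[NV]\times[H]$ with at least $D$ points in every column, where
\[
H \leq \frac{C\nu(R)\nu(n)}{NV}.
\]
It remains to check the last two conditions in (\ref{eq:hyp}). Since $R=O(\log n)$ and $D \leq 3n^{1/20}$, Lemma \ref{lem:free}(iii) gives, for $n$ large,
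\[
H \leq C\nu(R)\,\frac{\nu(n)}{n}\,D \leq n^{1/20+o(1)} \leq n^{1/14} \leq N^{1/7}.
\]
Moreover, by (\ref{eq:suff}),
\[
TVH \leq \frac{2C\,ST\,\nu(R)\nu(n)}{n} \leq 2Ccn \leq c_1n .
\]
So Proposition \ref{prop:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Write $n_*=n_*(ST)$ and $n_0=n_0(s,t)$; the latter is finite by (ii). For $n=\max(n_0,a+1)$, part (i) gives $\Phi(n) \geq ST/(4a^3)$. By (\ref{eq:phigrowth}) we have $\Phi(\theta n) \geq ST$ for a suitable constant integer $\theta$. Hence $n_* \leq \theta(a+1)n_0$, which is the lower bound.

For the upper bound, let $n>n_*$ and $\theta=n/n_*$. Lemma \ref{lem:free}(iii) implies that $n_* \leq C(ST)^2 \leq CT^4$, so the number $R$ in (\ref{eq:suff}) is at most $C\rho\log 2\theta$. Put $\omega=\sqrt{\log 2\theta}$ and $\omega_0=\sqrt{\log 2\rho}$. Then $\nu(R) \leq \rho\exp(C(\omega+\omega_0))$ by (\ref{eq:growth}), and (\ref{eq:phigrowth}) gives
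\[
\frac{\Phi(n)}{\nu(R)} \geq ST\,\frac{\theta}{\rho}\exp\big(-C(\omega+\omega_0)\big)=ST\exp\big((\omega+\omega_0)(\omega-\omega_0-C)\big).
\]
So (\ref{eq:suff}) holds as soon as $\omega \geq \omega_0+C'$, for a suitable constant $C'$. This condition says that $\theta \geq \rho\exp(2C'\omega_0+C'^2)$, and the result follows because $\omega_0 \geq \sqrt{\log 2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Let $n_*=n_*(Q)$ and $N=\nu(n_*)$. Then $N \geq n_* \geq \Phi(n_*) \geq Q$ and $r_3(N) \geq n_*$, so
\[
n_* \geq \frac{QN}{n_*} \geq \frac{QN}{r_3(N)} \geq Q\exp\big(\gamma(\log Q)^{\beta}\big).
\]
The lower bound for $r_3$ gives $\Phi(n) \geq n\,2^{-(\kappa+o(1))\sqrt{\log_2 n}}$, whence $n_* \leq Q\,2^{(\kappa+o(1))\sqrt{\log_2 Q}}$. Now apply Theorem \ref{thm:main}(iii), noting that $\rho=O(\log Q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:maps}}\label{sect:pfmaps}

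Let $K \geq 4a^3$ be a large integer, and suppose that $f:\Z_n \to \Z_n$ destroys $(KS,KT)$-almost APs. By Lemma \ref{lem:cells},
\begin{equation}\label{eq:K}
K^2ST \leq 4a^3\Phi(n) \leq 4a^3n .
\end{equation}
In particular, the choice of $K$ makes $n$ as large as we need. There are three cases.

\head{Case 1:} $S \geq n^{1/20}$.

\smallskip\noindent
Here $R \leq 20$, so (\ref{eq:K}) implies (\ref{eq:suff}) provided that $K^2 \geq 4a^3\nu(20)/c$.

\head{Case 2:} $S<n^{1/20}$ and $T \leq n^{9/10}$.

\smallskip\noindent
Here $ST \leq n^{19/20}$, while $\Phi(n)/\nu(R)=n^{1-o(1)}$. Again (\ref{eq:suff}) holds.

\head{Case 3:} $T>n^{9/10}$.

\smallskip\noindent
Put $\sigma=\lfloor KS/a\rfloor+1$ and $\tau=\lfloor KT/a\rfloor+1$. By (\ref{eq:K}) we have $S \leq \sigma \leq KS \leq n^{1/10}$. Choose a prime $N$ with $n/(2\sigma)<N \leq n/\sigma$, so that $N \geq n^{9/10}/2 \geq S$ and $NS \leq n$.

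The first $N$ columns of the free set provided by Lemma \ref{lem:cells} contain exactly $\sigma$ points each. Apply Lemma \ref{lem:free}(ii) to two copies of these columns. We obtain a free subset of $[N]\times[H]$ with $2\sigma \geq \lceil n/N\rceil$ points in every column, where
\[
H=2a\lceil n/\tau\rceil \leq \frac{4a^2n}{KT}.
\]
Thus $H \leq n^{1/10} \leq N^{1/7}$, and $TH \leq c_1n$ if $K \geq 4a^2/c_1$. Proposition \ref{prop:transfer}, with $V=1$, gives the required permutation. This completes the proofs of Theorems \ref{thm:maps} and \ref{thm:convex}. \qed

\section{Final remarks}\label{sect:final}

Question 4.2 of \cite{HM} asks whether, for a translation-invariant linear equation, permutations of $\Z_n$ destroying all non-trivial solutions exist for all large $n$ precisely when there are two or three variables. The suggestion rests on the expected number of solutions surviving a random permutation. Every invariant equation in three variables is convex up to a change of sign, so Theorem \ref{thm:convex} confirms the prediction for three variables. But the theorem also applies to $x_1+\dots+x_k=kx_0$ for every $k \geq 3$, so the answer to the question is no.

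We have made no attempt to optimise constants, and for $s=t=0$ we do not recover the exact result of \cite{SS}. For large $s$ and $t$, two gaps remain. The first is that between the two sides of Corollary \ref{cor:explicit}. By Theorem \ref{thm:main}(iii), this reflects only the gap between the known bounds for $r_3$, which is a famous open problem. The second is the factor $\nu(R)$ in (\ref{eq:suff}), which is unbounded when $S=n^{o(1)}$.

\begin{question}\label{quest:log}
Is $n_0(s,t) \asymp n_*(ST)$ uniformly for all $0 \leq s \leq t$?
\end{question}

Theorem \ref{thm:maps} shows that any difficulty here has nothing to do with bijectivity. There is also a reason to expect that a positive answer would need a new idea about AP-free sets. If $\pi$ destroys $(0,t)$-almost APs, then $x \mapsto \lfloor \pi(x)/(\lfloor t/2\rfloor+1)\rfloor$ is a colouring of $[n]$ with $O(n/T)$ colours and no monochromatic AP. A positive answer for $s=0$ would therefore give such colourings with $O(\nu(n)/n)$ colours. As far as we know, the best general method for passing from a large AP-free set to a colouring is still the covering by translates of \cite{CFL}, and this loses a factor of $\log n$. Our loss of $(\log n)^{1+o(1)}$ at $s=0$ is of almost the same size.

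\end{document}
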